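# The hydrodynamic limit of lubricated rough spheres: arbitrary data, uniqueness, the optimal rate, and hard congestion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lefebvre-Lepot, Mehmood, Perrin and Zatorska derived a Navier–Stokes system with viscosity $\mu/(1-\rho)$ from a chain of inertial rough spheres. Their theorem gives convergence along a subsequence, for specially prepared Lipschitz densities bounded away from $0$ and $1$. We treat measurable densities $0\le\rho_0\le1$ and all velocities of finite kinetic energy. We prove uniqueness of the weak solution, convergence of the whole sequence, and an error estimate that requires no regularity. Under the original hypotheses we obtain the optimal rate. We also identify the limit for unprepared data, such as random roughness, and justify the joint limit of many particles and stiff repulsion.

## 1. Setting and known results

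Let $I=(0,1)$ and $Q=(0,T)\times I$. Fix $\mu>0$, $\gamma\ge1$, $\delta\in(0,1)$ and $f\in W^{1,\infty}(Q)$.

**The particles.** Consider $N+1$ spheres of diameter $h=2\varepsilon$, with $Nh<1$. Their centres are $0=q_0<\dots<q_N=1$ and their velocities are $v_i=\dot q_i$, with $v_0=v_N=0$. The gaps are $d_i=q_i-q_{i-1}-h\ge0$, and the critical distances $d_i^\star\ge0$ are constants. Put
$$\rho_i=\frac h{h+d_i},\quad \rho_i^\star=\frac h{h+d_i^\star},\quad p_i=\Big(\frac{\rho_i}{\rho_i^\star}\Big)^\gamma,\quad \bar f_i=\frac1h\int_{q_i-h/2}^{q_i+h/2}f\,dx .$$
As in [1], we always assume $\rho_i^\star\ge\delta$. The equations of motion are
$$h\dot v_i=\sigma_{i+1}-\sigma_i+h\bar f_i\quad(1\le i<N),\qquad \mu\dot d_i=d_i(\sigma_i+p_i)\quad(1\le i\le N).\tag{1}$$

When all gaps are positive, this is the system of [1]. We also allow $d_i(0)=0$, with $v_i(0)=v_{i-1}(0)$. As in [2], such a gap stays closed and $\sigma_i$ is its Lagrange multiplier. Summing (1) over a cluster gives Newton's law for that cluster, clusters touching a wall are at rest, and (1) then determines the multipliers.

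Let $\rho^N,\rho^{\star N},p^N$ equal $\rho_i,\rho_i^\star,p_i$ on $[q_{i-1},q_i)$. Let $u^N$ be the piecewise affine interpolant of the $v_i$. A subscript $0$ on a field denotes its initial value. Let $X^N(t,\cdot)$ be affine on each cell $I_i=[q_{i-1}(0),q_i(0))$ and send $q_i(0)$ to $q_i(t)$. We write $g\circ X$ for $g(t,X(t,y))$.

**The macroscopic system** is
$$\begin{gathered}\rho_t+(\rho u)_x=0,\qquad \rho^\star_t+(\rho^\star u)_x=\rho^\star u_x,\\ (\rho u)_t+(\rho u^2-\sigma)_x=\rho f,\qquad \mu u_x=(1-\rho)\big(\sigma+(\rho/\rho^\star)^\gamma\big),\end{gathered}\tag{2}$$
with $u=0$ at the walls. Where $\rho<1$, the stress is $\sigma=\frac{\mu}{1-\rho}u_x-(\rho/\rho^\star)^\gamma$, as in [1].

**The best known result** is [1, Theorem 3.2]. It concerns the following data.

> **(H)** $\rho_0,\rho_0^\star$ are Lipschitz, $\delta\le\rho_0\le\bar\rho<1$, $\delta\le\rho_0^\star\le1$, and $u_0\in H_0^1(I)$. The particles are prepared by $h=N^{-1}\int_I\rho_0$, $\int_{I_i}\rho_0=h$, $\rho_i^\star=|I_i|^{-1}\int_{I_i}\rho_0^\star$ and $v_i(0)=u_0(q_i(0))$.

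It states that a subsequence converges to some weak solution of (2). The densities converge in $C([0,T];L^q)$ for $q<\infty$, and the velocity converges weakly in $L^2(0,T;H^1_0)$. It gives neither uniqueness nor a rate. An extension to congested data is sketched in [1, Appendix A], and the constraint $\rho\le\rho^\star$ is predicted for $\gamma\to\infty$ in [1, §6.4].

**Related work.**

- Lefebvre-Lepot and Maury [2] treat the chain without inertia or repulsion. Perrin [3] derives the constrained Euler equations from sticky particles without lubrication. Karafyllis and Papageorgiou [4] construct viscous compressible flows by a particle method.
- For the one-dimensional Navier–Stokes equations, [5] proves conditional uniqueness of Hoff-type solutions with vacuum, and [6] studies uniqueness of weak solutions away from vacuum. To my knowledge, these results do not cover a viscosity that is infinite on part of the domain.
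- At the level of PDEs, density oscillations are studied in [7–9], and hard congestion limits in [10, 11].

## 2. Results

Let $0\le\rho_0\le1$, and let $K\subset[0,1]$ be the support of the measure $(1-\rho_0)dx$. The components of $[0,1]\setminus K$ are fully packed; we call them *blocks*. Define $\mathbb Pu_0$ to be $u_0$ on $K$, zero on blocks containing a wall, and the mean of $u_0$ on each other block. If there are no blocks, $\mathbb Pu_0=u_0$.

**Definition.** A *weak solution* is a triple $(\rho,u,\rho^\star)$ with $0\le\rho\le1$, $\delta\le\rho^\star\le1$ and $u\in L^2(0,T;H_0^1)$, such that:

- (2) holds in $\mathcal D'(Q)$ for some $\sigma$ that belongs to $L^1((\tau,T)\times I)$ for every $\tau>0$;
- $\rho,\rho^\star,\rho u$ are weakly continuous from $[0,T]$ to $L^2(I)$, with initial values $\rho_0,\rho_0^\star,\rho_0\mathbb Pu_0$.

No energy inequality is required. The solutions constructed in [1] belong to this class.

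A *regular flow* is a map $X$ with $X-y\in H^1(0,T;H_0^1)$, $X(0,y)=y$ and $C^{-1}\le X_y\le C$. Its velocity $u$ is defined by $u\circ X=X_t$.

**Theorem 1 (arbitrary data).** Let $\rho_0:I\to[0,1]$, $\rho_0^\star:I\to[\delta,1]$ and $u_0$ be measurable, with $0<\int\rho_0<1$ and $\int\rho_0u_0^2\le E$.

**(a)** There is exactly one weak solution. Its velocity is that of a regular flow $X$.

**(b)** Every particle configuration with $\sum hv_i(0)^2\le E$ satisfies
$$\sup_{t\le T}\|\rho^N-\rho\|_{H^{-1}}+\|X^N-X\|_{L^2(0,T;H^1)}+\|\rho^N\circ X^N-\rho\circ X\|_{L^2(Q)}\le C\Delta,$$
where $C$ depends only on $T,\mu,\gamma,\delta,f,E$, and
$$\Delta=h\big(1+\|u_0^N\|_{L^2}\big)+\Big\|\sqrt{1-\rho_0^N}-\sqrt{1-\rho_0}\Big\|_{L^2}+\|\rho_0^{\star N}-\rho_0^\star\|_{L^2}+\|\rho_0^Nu_0^N-\rho_0u_0\|_{H^{-1}}.$$

**(c)** Take any configurations with $N\to\infty$ and bounded kinetic energy, such that $(\rho_0^N,\rho_0^{\star N})\to(\rho_0,\rho_0^\star)$ in $L^1$ and $\rho_0^Nu_0^N\rightharpoonup\rho_0u_0$ in $L^2$. Such configurations exist. Along the whole sequence, $(\rho^N,\rho^{\star N})\to(\rho,\rho^\star)$ in $C([0,T];L^q)$ for all $q<\infty$, and $u^N\rightharpoonup u$ in $L^2(0,T;H_0^1)$.

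**Theorem 2 (optimal rate).** Under (H),
$$\|\rho^N-\rho\|_{L^\infty(Q)}+\|\rho^{\star N}-\rho^\star\|_{L^\infty(Q)}+\|u^N-u\|_{L^\infty(0,T;L^2)}+\|u^N-u\|_{L^2(0,T;H^1)}\le Ch,$$
with $C$ independent of $N$. If $\rho_0$ is not constant, the left side is at least $ch$ for some $c>0$.

Let $\Theta=[0,1]\times[\delta,1]$, with points $\theta=(r,b)$. A sequence $\theta^N:I\to\Theta$ *generates* the Young measure $(F_y)_{y\in I}$ if $G(\theta^N)\rightharpoonup\int G\,dF_y$ weakly-$*$ for every $G\in C(\Theta)$.

**Theorem 3 (unprepared data).** Take configurations with bounded kinetic energy, $N\to\infty$ and $Nh\to M\in(0,1)$. Assume, as is always true along a subsequence, that $(\rho_0^N,\rho_0^{\star N})$ generates a Young measure $F$ and that $\rho_0^Nu_0^N\rightharpoonup\rho_0u_0$ in $L^2$, where $\rho_0=\int r\,dF_y$ and $\int\rho_0u_0^2<\infty$.

Then, without further extraction, $u^N\rightharpoonup u$ in $L^2(0,T;H_0^1)$, and $(\rho^N,\rho^{\star N})(t)$ generates a Young measure $F_{t,x}$ for every $t$. The limit depends only on $F$ and $\rho_0u_0$. Write $\overline G=\int G\,dF_{t,x}$ and $\rho=\overline r$. There is a stress $\sigma$, in $L^2((\tau,T)\times I)$ for every $\tau>0$, such that for all $G\in C^1(\Theta)$
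$$\partial_t\overline G+\partial_x(u\overline G)=\overline{\kappa\,(G-rG_r)},\qquad(\rho u)_t+(\rho u^2-\sigma)_x=\rho f,\tag{3}$$
where $\kappa=\mu^{-1}(1-r)\big(\sigma+(r/b)^\gamma\big)$.

Taking $G=1$ shows that the effective pressure is $\overline{(1-r)(r/b)^\gamma}/(1-\rho)$ where $\rho<1$. Section 5 shows that weak convergence of the initial densities does not suffice in Theorem 1(c).

**Theorem 4 (hard congestion).** Assume (H), with $\rho_0\le\rho_0^\star$ and $\rho_0\not\equiv\rho_0^\star$. Let $\gamma=\gamma_N\to\infty$ at any speed. Along a subsequence:

- $(\rho^N,\rho^{\star N})$ converges uniformly to a continuous pair $(\rho,\rho^\star)$ with $0<\rho<1$;
- $u^N\to u$ strongly in $L^2(Q)$ and weakly in $L^2(0,T;H_0^1)$;
- $p^N$ converges weakly to a finite measure $\pi\ge0$ on $\overline Q$.

The limit satisfies the first two equations of (2), and
$$(\rho u)_t+\Big(\rho u^2-\frac{\mu u_x}{1-\rho}+\pi\Big)_x=\rho f,\qquad\rho\le\rho^\star,\qquad(\rho^\star-\rho)\pi=0 .$$
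The momentum equation holds against $C_c^\infty([0,T)\times I)$, with initial momentum $\rho_0u_0$.

We do not claim uniqueness for this last system.

**Method.** The particle system solves a time-integrated Lagrangian form of (2) up to a defect of order $h$. That form has a stability estimate which survives at both $\rho=0$ and $\rho=1$.

Expressing the logarithm of the strain through the integrated stress goes back to Kazhikhov and Shelukhin [12]; see also Pego [13]. A discrete version appears in [1, Proposition 4.5]. The time-weighted estimate below follows the approach of Hoff [14].

## 3. Estimates for the particles

Assume $\sum hv_i(0)^2\le E$. Define
$$S_i=\int_0^t\sigma_i,\qquad P_i=\int_0^tp_i,\qquad\mu\phi_i=S_i+P_i .$$
Then $d_i=d_i(0)e^{\phi_i}$, also for closed gaps. Put $A=1+\sum d_i\sigma_i^2$ and $B=\sum h\dot v_i^2$.

**Lemma 5.** System (1) has a unique solution on $[0,T]$. With $C=C(T,\mu,\gamma,\delta,f,E)$,
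$$\sup_t\sum hv_i^2+\int_0^T\sum d_i\dot\phi_i^2\le C,\qquad|S_i-S_j|\le C\sqrt{h|i-j|},\tag{4}$$
$$|S_i|+|\phi_i|\le C.\tag{5}$$
If $Nh\le1-\eta$ with $\eta>0$, then also
$$\int_0^Tt\max_i\sigma_i^2\,dt\le C_\eta,\qquad\sup_tA+\int_0^T\big(B+\max_i\sigma_i^2\big)dt\le C_\eta A(0).\tag{6}$$

*Proof.* The equations for the clusters have a unique local solution. Summation by parts gives
$$\frac12\frac d{dt}\sum hv_i^2+\mu\sum d_i\dot\phi_i^2=\sum p_id_i\dot\phi_i+\sum h\bar f_iv_i.\tag{7}$$
Since $p_i\le\delta^{-\gamma}$ and $\sum d_i\le1$, the first bound in (4) follows. The second follows by Cauchy–Schwarz from
$$S_{i+1}-S_i=h\Big(v_i-v_i(0)-\int_0^t\bar f_i\Big).\tag{8}$$

Hence $|\phi_i-\phi_j|\le C$. Because $\sum d_i(0)e^{\phi_i}=\sum d_i(0)>0$, we have $\min\phi_i\le0\le\max\phi_i$. This proves (5). Open gaps therefore stay bounded below, and the solution is global.

Multiplying (1) by $\dot v_i$ gives $B=-\sum\sigma_i\ddot d_i+\sum h\bar f_i\dot v_i$. Only open gaps contribute to the first sum. For these,
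$$\mu\sigma_i\ddot d_i=\tfrac12\tfrac d{dt}(d_i\sigma_i^2)+\tfrac12\dot d_i\sigma_i^2+\dot d_i\sigma_ip_i+d_i\sigma_i\dot p_i,\qquad|\dot d_i|+d_i|\dot p_i|\le Cd_i(1+|\sigma_i|).$$
Thus $\dot A+\mu B\le C(1+\max|\sigma_i|)A$.

Since $\sum d_i\ge\eta$, some $|\sigma_j|$ is at most $\sqrt{A/\eta}$. By (1), $\max|\sigma_i|\le\sqrt{A/\eta}+\sqrt B+C$. Therefore
$$\dot A+\tfrac\mu2B\le C_\eta A^2 .$$
By (4), $\int_0^TA\le C$. Gronwall's lemma, applied to $tA$ and to $A$, gives (6). ∎

## 4. Lagrangian solutions

For $\theta=(r,b)\in\Theta$ and $\phi\in\mathbb R$, set
$$J(\theta,\phi)=r+(1-r)e^\phi,\qquad p(\theta,\phi)=\Big(\frac r{bJ}\Big)^\gamma .$$
Then $0\le p\le\delta^{-\gamma}$ and $|p_\phi|\le\gamma\delta^{-\gamma}$. For bounded $\phi$, the function $J$ is bounded above and away from zero, and $p$ is Lipschitz in $(\theta,\phi)$.

Given a Young measure $F$, write $\langle\cdot\rangle$ for integration against $F_y$, and put $\rho_0=\langle r\rangle$. A *Lagrangian solution with data $(F,u_0)$ and defect $e\in L^2(Q)$* consists of a regular flow $X$, a function $S\in L^2(0,T;H^1)$ and a bounded function $\phi(t,y,\theta)$. For a.e. $(t,y)$ and $F_y$-a.e. $\theta$, they satisfy
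$$X_y=\langle J(\theta,\phi)\rangle,\tag{L1}$$
$$\mu\phi=S+e+\int_0^tp(\theta,\phi)\,d\tau,\tag{L2}$$
$$\rho_0X_t=\rho_0u_0+S_y+\rho_0\int_0^tf\circ X\,d\tau.\tag{L3}$$
The data are *Dirac* if $F_y$ is the point mass at $(\rho_0(y),\rho_0^\star(y))$.

### Consistency

Let $V^N=X^N_t$ and $\theta^N=(\rho_0^N,\rho_0^{\star N})$. On $I_i$, put $\phi^N=\phi_i$ and $\widehat S^N=S_i$. Define
$$S^N=S_1+\int_0^y\rho_0^N\Big(V^N-u_0^N-\int_0^tf\circ X^N\Big)dy',\qquad e^N=\widehat S^N-S^N .$$

**Lemma 6.** The triple $(X^N,S^N,\phi^N)$ is a Lagrangian solution with Dirac data $(\theta^N,u_0^N)$ and defect $e^N$. Moreover $\|V^N\|_{L^2H^1}+\|S^N\|_{L^\infty H^1}\le C$, and
$$\|e^N\|_{L^\infty(Q)}\le Ch\big(1+\|V^N\|_{L^\infty(Q)}\big)\le C\sqrt h,\tag{9}$$
$$\|e^N\|_{L^2(Q)}\le Ch\big(1+\|u_0^N\|_{L^2}\big),\qquad\|e_t^N\|_{L^2(Q)}\le Ch\big(1+\|V_t^N\|_{L^2(Q)}\big).\tag{10}$$

*Proof.* On $I_i$ we have $X_y^N=(h+d_i)/(h+d_i(0))=J(\theta^N,\phi^N)$ and $p_i=p(\theta^N,\phi^N)$. So (L1)–(L3) hold by construction. The bounds on $V^N$ and $S^N$ follow from Lemma 5, because
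$$\int|V_y^N|^2\le C\sum d_i\dot\phi_i^2,\qquad\int\rho_0^N|V^N|^2\le\sum hv_i^2 .$$

Let $w$ be continuous and affine on each cell, with nodal values $w_k$ and $w_0=0$. Each cell has mass $h$. So for $y\in I_i$ the trapezoidal rule gives
$$\Big|\sum_{1\le k<i}hw_k-\int_0^y\rho_0^Nw\Big|\le h(|w_{i-1}|+|w_i|).$$
As a function of $y$, the right side has $L^2$ norm at most $Ch\|w\|_{L^2}$, since $|I_i|(w_{i-1}^2+w_i^2)\le6\int_{I_i}w^2$.

Also $|h\bar f_k-\int_{I_k}\rho_0^Nf\circ X^N|\le Ch(q_k-q_{k-1})$. Hence
$$\Big|\sum_{1\le k<i}h\bar f_k-\int_0^y\rho_0^Nf\circ X^N\Big|\le Ch .$$
Now sum (8) and use these estimates with $w=V^N-u_0^N$ and with $w=V_t^N$. The last inequality in (9) follows from $hv_i^2\le C$. ∎

### Stability

Consider two Lagrangian solutions, the second marked by tildes. Assume that either both have Dirac data, or $F=\tilde F$. In the first case $\langle\cdot\rangle$ means evaluation at $\theta(y),\tilde\theta(y)$. In the second it means integration against $F_y$, with $\tilde\theta=\theta$. Put
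$$k=|\sqrt{1-r}-\sqrt{1-\tilde r}|+|b-\tilde b|,\qquad H^2=\int\langle k^2\rangle dy,$$
$$\Lambda=H+\|\rho_0u_0-\tilde\rho_0\tilde u_0\|_{H^{-1}}+\|e-\tilde e\|_{L^2(Q)} .$$

**Lemma 7.** The difference $Z=X-\tilde X$ satisfies
$$\sup_t\int\rho_0Z^2\,dy+\|Z_y\|_{L^2(Q)}^2\le C\Lambda^2 .$$
Here $C$ depends only on $T,\mu,\gamma,\delta,f$ and on bounds for $|\phi|$, $|\tilde\phi|$ and $\|\tilde X_t\|_{L^2(Q)}$. If $\Lambda=0$ and $\int\rho_0<1$, then also $S=\tilde S$.

*Proof.* Let $a=(2-r-\tilde r)^{1/2}$, $\psi=\phi-\tilde\phi$ and $D(t)=\int\langle a^2\psi^2\rangle dy$. We have $|r-\tilde r|\le\sqrt2\,ak$ and
$$J-\tilde J=\frac{a^2}2\big(e^\phi-e^{\tilde\phi}\big)+(\tilde r-r)\Big(\frac{e^\phi+e^{\tilde\phi}}2-1\Big).$$
Therefore
$$|J-\tilde J|\le Ca(a|\psi|+k),\qquad\psi(J-\tilde J)\ge ca^2\psi^2-Ck^2 .\tag{11}$$
In particular $\|Z\|_{L^\infty(I)}^2\le\|Z_y\|_{L^2(I)}^2\le C(D+H^2)$.

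By (L2), $S-\tilde S=\mu\psi-R$, where $|R|\le|e-\tilde e|+C\int_0^t(|\psi|+k)$. By (11),
$$(S-\tilde S)(J-\tilde J)\ge ca^2\psi^2-C(k^2+a^2R^2).$$
The function $S-\tilde S$ does not depend on $\theta$, and $a$ does not depend on $t$. Hence
$$\int(S-\tilde S)Z_y\,dy\ge cD-C\Big(H^2+\|e-\tilde e\|_{L^2(I)}^2+\int_0^tD\Big).\tag{12}$$

Subtracting the two equations (L3) gives
$$\begin{aligned}\rho_0Z_t-(S-\tilde S)_y={}&(\rho_0u_0-\tilde\rho_0\tilde u_0)+(\tilde\rho_0-\rho_0)\Big(\tilde X_t-\int_0^tf\circ\tilde X\Big)\\&+\rho_0\int_0^t(f\circ X-f\circ\tilde X).\end{aligned}$$
Test this with $Z\in H_0^1$. The right side contributes at most
$$C\|Z_y\|_{L^2}\Big(\|\rho_0u_0-\tilde\rho_0\tilde u_0\|_{H^{-1}}+H\big(1+\|\tilde X_t\|_{L^2}\big)+\int_0^t\|Z_y\|_{L^2}\Big).$$
By (12) and Young's inequality,
$$\frac d{dt}\int\rho_0Z^2+cD\le C\int_0^tD+\lambda(t),\qquad\lambda\ge0,\quad\int_0^T\lambda\le C\Lambda^2 .$$
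Integrate in time and apply Gronwall's lemma to $\int_0^tD$. This proves the estimate, together with $\int_0^TD\le C\Lambda^2$.

If $\Lambda=0$, then $S_y=\tilde S_y$ by (L3). Also $\phi=\tilde\phi$ where $r<1$, so (L2) gives $S=\tilde S$ where $\rho_0<1$. That set has positive measure, so $S=\tilde S$. ∎

### Change of variables

For $a\in L^2_{\rm loc}(Q)$ and $k,g\in L^1_{\rm loc}(Q)$, consider the equations
$$a_t+(au+k)_x=g,\tag{E}$$
$$\partial_t(X_y\,a\circ X)+\partial_y(k\circ X)=X_y\,g\circ X.\tag{L}$$

**Lemma 8.** (i) If $X$ is a regular flow with velocity $u$, then (L) implies (E).

(ii) Let $u\in L^2(0,T;H_0^1)$, and let $Y\in C(\overline Q)$ solve $Y_t+uY_x=0$ with $Y(0,x)=x$. Suppose the maps $Y(t,\cdot)$ are uniformly bi-Lipschitz increasing bijections of $[0,1]$. Then their inverses form a regular flow $X$ with velocity $u$, and (E) implies (L).

*Proof.* By mollification, both equations admit compactly supported continuous test functions with time derivative in $L^2$ and space derivative in $L^\infty$. Let $\zeta\in C_c^\infty(Q)$. For (i), test (L) with $\zeta\circ X$ and change variables. For (ii), test (E) with $\zeta\circ Y$ and change variables.

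In (ii), the choice $a=1$, $k=-u$, $g=0$ gives $\partial_tX_y=\partial_y(u\circ X)$. The initial and boundary values then give $X=y+\int_0^tu\circ X$. ∎

For two regular flows we shall also use the identity
$$g\circ X-g\circ\tilde X=(X-\tilde X)\int_0^1g_x\circ\big(sX+(1-s)\tilde X\big)\,ds.\tag{13}$$
The integral has $L^q(I)$ norm at most $C\|g_x\|_{L^q(I)}$, because the maps $sX+(1-s)\tilde X$ are uniformly bi-Lipschitz.

## 5. Proof of Theorem 3

**Step 1: convergence.** The functions $S^N$ are bounded in $L^\infty H^1$. By (6) and (9),
$$|S^N(t,y)-S^N(t',y)|\le C_\tau|t-t'|^{1/2}+C\sqrt h\qquad(t,t'\ge\tau>0).$$
So a subsequence of $S^N$, and with it $\widehat S^N$, converges locally uniformly on $(0,T]\times\bar I$ to a continuous function $S$. We have $\sup_t\|S(t)\|_{H^1}\le C$, and $S_t\in L^2((\tau,T)\times I)$ for each $\tau>0$. By Lemma 6 we may also assume that $X^N$ converges uniformly to a regular flow $X$, and that $V^N\rightharpoonup X_t$ in $L^2H_0^1$.

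For every $(y,\theta)$, let $\phi(\cdot,y,\theta)$ be the solution of (L2) with $e=0$. It exists and is unique because $p$ is Lipschitz in $\phi$. It is bounded, and continuous in all variables for $t>0$. Gronwall's lemma gives, for $t>0$,
$$\sup_y|\phi^N(t,y)-\phi(t,y,\theta^N(y))|\le C\|(\widehat S^N-S)(t)\|_\infty+C\int_0^t\|\widehat S^N-S\|_\infty\longrightarrow0 .$$
Consequently, for every continuous $\Phi$ and every $t>0$,
$$\Phi(\theta^N,\phi^N(t))\rightharpoonup\langle\Phi(\theta,\phi(t))\rangle\quad\text{weakly-}*.\tag{14}$$

Taking $\Phi=J$ gives (L1). Equation (L3) passes to the limit because $\rho_0^NV^N=\partial_t(\rho_0^NX^N)$. So $(X,S,\phi)$ is a Lagrangian solution with zero defect. By Lemma 7, $X$ and $S$ do not depend on the subsequence. Hence the whole sequence converges.

**Step 2: the Eulerian equations.** Let $u$ be the velocity of $X$, and define $\sigma$ by $\sigma\circ X=S_t$. The functions $u^N$ are bounded in $L^2H_0^1$, and $\int_Qu_x^N\zeta=\int_QV_y^N\,\zeta\circ X^N$. So $u^N\rightharpoonup u$.

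Define $F_{t,x}$ by
$$X_y\,\overline G\circ X=\langle J\,G(r/J,b)\rangle,$$
with $J=1$ at $t=0$. For Lipschitz $G$ and $\zeta$, (14) gives
$$\int G(\rho^N,\rho^{\star N})\zeta\,dx=\int X_y^N\,G\Big(\frac{\rho_0^N}{X_y^N},\rho_0^{\star N}\Big)\zeta(X^N)\,dy\longrightarrow\int\overline G\zeta\,dx.\tag{15}$$
The functions $X_y^N$ are bounded in $C^{1/2}([0,T];L^2)$. So the convergence in (15) is uniform on $[0,T]$, and the limit is continuous in time.

By (L2), $J_t=(J-r)(S_t+p)/\mu=J\,\kappa(r/J,b)$. Therefore
$$\partial_t\big[J\,G(r/J,b)\big]=J\,\big[\kappa(G-rG_r)\big](r/J,b).$$
Average this identity, differentiate (L3) in time, and apply Lemma 8(i). This gives (3) and proves Theorem 3. ∎

We also need the initial value of the momentum.

**Lemma 9.** In Theorem 3, $\rho u$ is weakly continuous from $[0,T]$ to $L^2$, with initial value $\rho_0\mathbb Pu_0$.

*Proof.* Let $j(t)$ be the right side of (L3), so that $\int\rho u\zeta\,dx=\int j\,\zeta(X)\,dy$. It is bounded and weakly continuous in $L^2$ for $t>0$. On a block, $X_y=1$. Hence $j(t)$ is constant on each block, and zero on blocks containing a wall.

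By (14),
$$\int\langle(1-r)|e^\phi-1|\rangle\,dy=\lim\int|X_y^N-1|\,dy\le C\sqrt t .$$
Since $|\mu\phi-S|\le Ct$, it follows that $\int(1-\rho_0)|S(t)|\le C\sqrt t$.

So any weak $H^1$ limit $S^0$ of $S(t)$ as $t\to0$ vanishes on $K$. Thus $S_y^0=0$ a.e. on $K$, and $S^0_y$ has mean zero on each block not containing a wall. The corresponding limit $\rho_0u_0+S_y^0$ of $j$ is constant on blocks and zero on blocks containing a wall. It therefore equals $\rho_0\mathbb Pu_0$. ∎

**Example: random roughness.** Take positions and velocities as in (H). Let $d_i^\star=h(\xi_{i-1}+\xi_i)$, where the $\xi_i\ge0$ are bounded, independent and identically distributed. By the strong law of large numbers, Theorem 3 applies almost surely. The measure $F_y$ is the law of $\big(\rho_0(y),(1+\xi_0+\xi_1)^{-1}\big)$. Genuinely random roughness is excluded in [1] by the condition $|d_{i+1}^\star-d_i^\star|\le Ch^2$.

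**Example: weak convergence does not suffice in Theorem 1(c).** Let $f=0$, $v_i(0)=0$, $\rho_i^\star=1$ and $h=1/(2N)$, with $N$ divisible by $4$. Take $d_i(0)=h$ for $i\le N/2$, and let the remaining gaps alternate between $0$ and $2h$. Then $\rho_0^N\rightharpoonup\frac12$, and the solution of (2) with data $(\frac12,0,1)$ is stationary.

Suppose the particle limit had $u=0$. Then (L1) would force $\phi=0$ for $r=\frac12$ on the left half of $I$, and for $r=\frac13$ on the right half. By (L2), $S=-2^{-\gamma}t$ on the left and $S=-3^{-\gamma}t$ on the right. This contradicts $S(t)\in H^1$.

## 6. Proof of Theorem 1

### Existence and convergence

Let $M=\int\rho_0$, $h=M/N$ and $\varrho_N=(1-N^{-1/2})\rho_0+N^{-1/2}M$. Choose the cells by $\int_{I_i}\varrho_N=h$. Then $h<|I_i|\le N^{-1/2}$. Let $\rho_i^\star$ be the mean of $\rho_0^\star$ on $I_i$. The mesh tends to zero, so both initial densities converge in $L^1$.

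For $w\in C_c^\infty(I)$, the choice $v_i(0)=w(q_i(0))$ gives $\rho_0^Nu_0^N\to\rho_0w$ in $L^2$ and $\sum hv_i(0)^2\to\int\rho_0w^2$. Such $w$ are dense in $L^2(\rho_0dx)$. A diagonal argument gives configurations as in (c), with $\sum hv_i(0)^2\le E+1$.

Now take any sequence as in (c). Theorem 3 applies with Dirac data, and $F_{t,x}$ is then a point mass at some $(\rho,\rho^\star)$. The choices $G=r,\,1,\,b$ in (3) give (2). By (15) and Lemma 9, the limit is a weak solution.

Apply the uniform convergence (15) with $G=r,r^2,b,b^2$. It shows that $(\rho^N,\rho^{\star N})(t_N)\to(\rho,\rho^\star)(t)$ strongly in $L^2$ whenever $t_N\to t$. This gives convergence in $C([0,T];L^2)$, and hence in $C([0,T];L^q)$ for $q<\infty$.

### The error estimate

The Lagrangian solution just constructed satisfies $|\phi|+\|X_t\|_{L^2(Q)}\le C(T,\mu,\gamma,\delta,f,E)$. For any configuration as in (b), Lemmas 6 and 7 give
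$$\sup_t\int\rho_0^N|X^N-X|^2+\|X_y^N-X_y\|_{L^2(Q)}^2\le C\Delta^2 .$$
This bounds the second term in (b). It also bounds the third, since $\rho^N\circ X^N=\rho_0^N/X_y^N$ and $\rho\circ X=\rho_0/X_y$. For the first term, take $\zeta\in H_0^1$, write
$$\int(\rho^N-\rho)\zeta=\int\rho_0^N(\zeta\circ X^N-\zeta\circ X)+\int(\rho_0^N-\rho_0)\,\zeta\circ X,$$
and use (13).

### Uniqueness

We show that every weak solution comes from a Lagrangian solution. The main task is to construct a regular flow for a velocity that is only known to lie in $L^2H_0^1$.

We first record a consequence of the boundary condition. If $a,g$ are bounded and $a_t+(au)_x=g$, then
$$\partial_t\int_0^xa+au=\int_0^xg,\qquad\frac d{dt}\int_Ia=\int_Ig.\tag{16}$$
Indeed, $|u|\le\|u_x\|_{L^2}\operatorname{dist}(x,\partial I)^{1/2}$, so cutting off a test function near the walls produces no boundary term. In particular $\int\rho(t)=M<1$.

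**Step 1: a bounded momentum potential.** Let $m=\int_0^x\rho u\in C(\overline Q)$ and $\mathcal F=\int_0^x\rho f$. By the momentum equation, there is a distribution $c(t)$ such that $\Psi=m+c$ satisfies
$$\Psi_x=\rho u,\qquad\Psi_t+u\Psi_x=\sigma+\mathcal F .$$
Thus $\Psi_t\in L^1((\tau,T)\times I)$ for every $\tau>0$. Testing with a fixed function of $x$ shows that $c\in C((0,T])$.

Set $g=(1-\rho)e^{-\Psi/\mu}$. We have $(1-\rho)_t+((1-\rho)u)_x=u_x$. The product rule is justified by mollifying $\Psi$, which is continuous with $\Psi_t\in L^1_{\rm loc}$ and $\Psi_x\in L^2$. By the last equation of (2), the stress cancels:
$$g_t+(gu)_x=\beta g,\qquad\beta=\mu^{-1}\big((\rho/\rho^\star)^\gamma-\mathcal F\big)\in L^\infty(Q).$$

By (16), applied on each $(\tau,T)$, the function $\log\int_Ig$ is Lipschitz on $(0,T]$. On the other hand,
$$\int_Ig=e^{-c/\mu}\int_I(1-\rho)e^{-m/\mu},$$
and the last integral is continuous and positive on $[0,T]$. So $c$ extends continuously to $t=0$, and $\Psi\in C(\overline Q)$.

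**Step 2: a regular flow.** The function $\rho+g$ is bounded above and away from zero. So $W=\int_0^x(\rho+g)$ is continuous on $\overline Q$ and uniformly bi-Lipschitz in $x$. By (16),
$$W_t+uW_x=\int_0^x\beta g=:\mathcal B(t,W).$$
Extend $\mathcal B(t,\cdot)$ by constants to $\mathbb R$. It is bounded, measurable in $t$, and uniformly Lipschitz in its second variable $z$.

Let $\xi(t,\cdot)$ be the inverse of the flow of $\mathcal B$. Then $\xi$ is Lipschitz, is bi-Lipschitz in $z$, and satisfies $\xi_t+\mathcal B\xi_z=0$ a.e. Define
$$Y(t,x)=W(0,\cdot)^{-1}\big(\xi(t,W(t,x))\big).$$
By (16), $W(t,0)$ and $W(t,1)$ are trajectories of $\mathcal B$. So $Y(t,\cdot)$ is a uniformly bi-Lipschitz increasing bijection of $[0,1]$.

The map $(t,x)\mapsto(t,W)$ pulls null sets back to null sets. The chain rule therefore applies and gives $Y_t+uY_x=0$. Lemma 8(ii) provides a regular flow $X$ with velocity $u$.

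**Step 3: identification.** Apply Lemma 8(ii) to $a=1,\rho,\rho^\star,\Psi$, and use weak continuity at $t=0$. We obtain
$$\partial_tX_y=X_y\,u_x\circ X,\quad X_y\,\rho\circ X=\rho_0,\quad\rho^\star\circ X=\rho_0^\star,\quad\partial_t(\Psi\circ X)=(\sigma+\mathcal F)\circ X .$$
Define
$$S=\Psi\circ X-\Psi(0,\cdot)-\int_0^t\mathcal F\circ X,\qquad\mu\phi=S+\int_0^t(\rho/\rho^\star)^\gamma\circ X .$$
Both functions are bounded, and they tend to zero uniformly as $t\to0$. Differentiating $S$ in $y$ gives (L3) with initial velocity $\mathbb Pu_0$.

Since $S_t=\sigma\circ X$, the last equation of (2) becomes
$$\partial_t(X_y-\rho_0)=(X_y-\rho_0)\phi_t .$$
Hence $X_y=\rho_0+(1-\rho_0)e^\phi$. This is (L1), and (L2) follows with $e=0$.

By Lemma 7, the data determine $X$. In turn $X$ determines $\rho$, $u$ and $\rho^\star$. ∎

## 7. Proof of Theorem 2

Constants may now depend on the data in (H). The construction gives
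$$ch\le d_i(0)\le Ch,\qquad\|\theta^N-(\rho_0,\rho_0^\star)\|_{L^\infty}+\|u_0^N-u_0\|_{L^2}\le Ch,\qquad\|u_0^N\|_{H^1}\le C .$$
In particular $A(0)\le C$.

**Regularity.** By (6), $V^N$ is bounded in $L^\infty H^1$, $V_t^N$ is bounded in $L^2(Q)$, and $S_t^N$ is bounded in $L^2H^1$. Lemma 6 then gives
$$\|e^N\|_{L^\infty(Q)}+\|e_t^N\|_{L^2(Q)}\le Ch .$$
The limits $V=X_t$ and $S$ inherit the bounds on $V^N$ and $S^N$, with $V(0)=u_0$ and $S(0)=0$.

Write $\phi$ for $\phi(t,y,\rho_0(y),\rho_0^\star(y))$. Then $\omega(t):=1+\|\phi_t(t)\|_{L^\infty}$ belongs to $L^2(0,T)$. By (L3), $S$ is uniformly Lipschitz in $y$. By (L2) and Gronwall's lemma, so is $\phi$. Hence $\rho,\rho^\star\in L^\infty W^{1,\infty}$ and $u\in L^\infty H^1$. The last equation of (2) gives $u\in L^2H^2$.

**Energy estimate for the error.** Put $U=V^N-V$ and $\psi=\phi^N-\phi$. By (L1), $|X^N-X|\le C(h+\|\psi\|_{L^2})$. Differentiate (L1)–(L3) in time and subtract:
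$$\begin{aligned}U_y&=(1-\rho_0^N)e^{\phi^N}\psi_t+O\big(\omega(h+|\psi|)\big),\\(S^N-S)_t&=\mu\psi_t-e_t^N+O(h+|\psi|),\\\rho_0^NU_t&=(S^N-S)_{ty}+O\big(h+h|V_t|+\|\psi\|_{L^2}\big).\end{aligned}$$
Test the third equation with $U$ and insert the first two. Since $\delta\le\rho_0^N\le\bar\rho$, the quantity $\mathcal E=\int(\rho_0^NU^2+\psi^2)$ satisfies
$$\dot{\mathcal E}+c\|\psi_t\|_{L^2}^2\le C\omega^2(\mathcal E+h^2)+Ch^2\|V_t\|_{L^2}^2+C\|e_t^N\|_{L^2}^2 .$$
As $\mathcal E(0)\le Ch^2$, Gronwall's lemma yields
$$\|U\|_{L^\infty L^2}+\|\psi\|_{L^\infty L^2}+\|U_y\|_{L^2(Q)}\le Ch .$$

**Uniform estimates.** Equations (L2) and (L3) now give $\|S^N-S\|_{L^\infty H^1}\le Ch$. Using $H^1\subset L^\infty$, (L2) and Gronwall's lemma, we get $\|\psi\|_{L^\infty(Q)}\le Ch$. Therefore $\|X^N-X\|_{L^\infty W^{1,\infty}}\le Ch$.

For $g=\rho,\rho^\star,u,u_x$, write
$$(g^N-g)\circ X^N=(g^N\circ X^N-g\circ X)+(g\circ X-g\circ X^N).$$
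The functions $g\circ X$ are $\rho_0/X_y$, $\rho_0^\star$, $V$ and $V_y/X_y$ respectively, and the same formulas hold for the particles. So the first bracket is $O(h)$ in the required norm. The second is $O(h)$ by (13) and the regularity above.

**Optimality.** The function $\rho^N(t)$ takes at most $N$ values, and $\rho(t)$ is continuous. Hence $\|\rho^N(t)-\rho(t)\|_{L^\infty}\ge\operatorname{osc}\rho(t)/(2N)$. Finally, $\operatorname{osc}\rho(t)\to\operatorname{osc}\rho_0>0$ as $t\to0$. ∎

## 8. Proof of Theorem 4

Take $N$ large, so that $\gamma_N\ge2$. In this section the constants are independent of both $N$ and $\gamma$.

**Step 1: energy.** Taking cell averages preserves the inequality $\rho_0\le\rho_0^\star$. So $p_i(0)\le1$ and $d_i^\star\le d_i(0)$. In (7) we use
$$p_i\dot d_i=-\frac d{dt}\frac{(h+d_i)p_i}{\gamma-1}.$$
This gives (4) uniformly in $\gamma$. At each time some $\phi_j$ is nonpositive, and then $S_j\le0$. Hence $S_i\le C$ for all $i$.

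**Step 2: a lower bound for $S_i$.** Let $k_i=\sum_{j\le i}(d_j-d_j^\star)$. Then $|k_i|\le1$ and $\dot k_i=v_i$. Moreover $k_N$ is constant in time, and
$$k_N=1-\int\frac{\rho_0^N}{\rho_0^{\star N}}\longrightarrow1-\int\frac{\rho_0}{\rho_0^\star}>0 .$$
Summation by parts and (1) give
$$\sum\sigma_i(d_i-d_i^\star)=k_N\sigma_N-\frac d{dt}\sum hv_ik_i+\sum hv_i^2+\sum_{i<N}h\bar f_ik_i .$$

On the other hand, $p_i\le1$ whenever $d_i\ge d_i^\star$, so $p_i(d_i-d_i^\star)\le d_i$ in all cases. Since $\sum\dot d_i=0$,
$$\sum\sigma_i(d_i-d_i^\star)\ge-\mu\frac d{dt}\sum d_i^\star\phi_i-1 .$$
Also $\sum d_i^\star\phi_i\le\sum d_i(0)e^{\phi_i}\le1$. Integrating in time gives $k_NS_N\ge-C$. With (4), we conclude that $|S_i|\le C$ for all $i$.

**Step 3: bounds on the pressure.** We use an elementary barrier principle. Let $g\in C^1([0,T])$ with $g(0)=0$, and let $L\ge0$. If $g\le L$ at every time where $\dot g>0$, then $g\le L$ at all times.

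First take $g=P_i-t$. If $\dot g>0$, then $p_i>1\ge p_i(0)$. So $\phi_i<0$, and $P_i<-S_i\le C$. The barrier principle gives
$$P_i+|\phi_i|\le C .$$
In particular $s_i=d_i/h$ lies in a fixed compact subset of $(0,\infty)$.

Next take $g=P_i-P_j$. If $\dot g>0$, then $\rho_i^\star(1+s_i)<\rho_j^\star(1+s_j)$, so $s_i-s_j\le Ch|i-j|$. Since also $|s_i(0)-s_j(0)|\le Ch|i-j|$, we get $\phi_i-\phi_j\le Ch|i-j|$. At such times,
$$g=\mu(\phi_i-\phi_j)-(S_i-S_j)\le C\sqrt{h|i-j|}.$$
By the barrier principle this bound holds at all times. Exchanging $i$ and $j$ and using (4), we obtain
$$|\phi^N(t,y)-\phi^N(t,y')|\le C(|y-y'|+h)^{1/2}.$$

**Step 4: the densities and the constraint.** By (4), $\|\phi_t^N\|_{L^2(Q)}\le C$. Averaging in $y$ over an interval of length $|t-t'|^{1/2}\le1$ gives
$$|\phi^N(t,y)-\phi^N(t',y)|\le C\big(|t-t'|^{1/4}+h^{1/2}\big).$$
So a subsequence of $\phi^N$ converges uniformly to a continuous function $\phi$. Then $X^N$ converges uniformly to a regular flow $X$ with $X_y=\rho_0+(1-\rho_0)e^\phi$, and $V^N\rightharpoonup V=X_t$ in $L^2H_0^1$.

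The densities converge uniformly to the continuous functions defined by $\rho\circ X=\rho_0/X_y\in(0,1)$ and $\rho^\star\circ X=\rho_0^\star$. Lemma 8(i) gives the first two equations of (2), with $u$ the velocity of $X$.

Since $P_i\le C$, the pressures $p^N=(\rho^N/\rho^{\star N})^{\gamma_N}$ are bounded in $L^1(Q)$. Together with uniform convergence, this forces $\rho\le\rho^\star$. Extract a weak limit $\pi$ of $p^N$. On compact subsets of $\{\rho<\rho^\star\}$ we have $p^N\to0$ uniformly. So $(\rho^\star-\rho)\pi=0$.

**Step 5: the momentum equation.** The functions $\widehat S^N$ are bounded and have the spatial modulus of continuity (4). Their time derivatives, equal to $\mu\dot\phi_i-p_i$ on $I_i$, are bounded in $L^1(Q)$. By the Kolmogorov–Riesz theorem, a subsequence converges in $L^2(Q)$ to some $S$.

Estimate (9) uses only (4) and (8), so $S^N\to S$ in $L^2(Q)$ as well. Equation (L3) holds in the limit. Testing (L3) with $V^N$, and its limit with $V$, gives
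$$\int_Q\rho_0^N|V^N|^2=\int_Q\Big[\rho_0^N\Big(u_0^N+\int_0^tf\circ X^N\Big)V^N-S^NV_y^N\Big]\longrightarrow\int_Q\rho_0V^2 .$$
Since $\rho_0^N\to\rho_0\ge\delta$ uniformly, $V^N\to V$ strongly in $L^2(Q)$. By (13), $u^N\to u$ in $L^2(Q)$.

For $\zeta\in C_c^\infty([0,T)\times I)$, system (1) gives the exact identity
$$\frac d{dt}\sum hv_i\zeta(t,q_i)=\sum h\big(v_i\zeta_t+v_i^2\zeta_x+\bar f_i\zeta\big)(t,q_i)-\int_I\Big(\frac{\mu u_x^N}{1-\rho^N}-p^N\Big)\zeta_x\,dx .$$
If $g\in W^{1,1}_0(I)$, then $|\sum hg(q_i)-\int\rho^Ng|\le h\|g_x\|_{L^1}$. Also $\bar f_i=f(t,q_i)+O(h)$, and $u^N$ is bounded in $L^2H_0^1$. So after integration in time, the sums may be replaced by integrals against $\rho^N$, with error $O(h)$. Every term then passes to the limit by the convergences above. ∎
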